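\documentclass[aps,prl,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Polychromatic polariton laser switch with a complete truth table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf
A trapped polariton gas can turn one laser beam into several colors, with the pump power selecting which of them are emitted \cite{grosso}. With $N$ states below the pumped one there are $2^N$ conceivable on/off patterns, but only some of them were reached. Here we prove that the standard equations of this device can produce all $2^N$ patterns, for every $N$, as a single pump power is raised. When the relaxation rates are uniform the stationary state can be found exactly, spontaneous scattering included. Each confined state folds the input once, and the colors display the Gray code of the population. We give the necessary and sufficient condition on the lifetimes for a complete table at large occupation. We also show that the whole upper branch is linearly stable at any interaction strength, and that the population needed, of order $4^N$, is optimal for such rates. With the two circular polarizations the switch has $2^{N+1}+1$ outputs, the largest number possible. The results are theoretical.
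}\newline

Microcavity polaritons combine strong nonlinearities with direct optical access. They have been used for spin switches \cite{amo} and transistors \cite{ballarini,zasedatelev}, and recently for switching between two condensate species \cite{alnatah} and among three vortex states \cite{qin}. Grosso {\it et al.} \cite{grosso} pumped a confined state S3 of a mesa and let phonons feed three lower states S2, S1 and S0. They obtained nine outputs by reading two of the lower states and thirteen by reading all three. In the latter case six of the eight patterns appear. Pump-driven changes of the lasing modes have since been studied in bimodal microlasers \cite{leymann} and in photon condensates \cite{hesten}. The closest theory is that of Bose selection \cite{vorberg2013,knebel}, which Vorberg, Ketzmerick and Eckardt extended to pumped systems \cite{vorberg2018}. They showed that at large occupation the modes generically switch one at a time, and their ten-mode example passes through eight patterns. A ladder with only nearest-neighbor relaxation, the bosonic cascade, fills its levels one by one \cite{liew}. These works leave open how many patterns one pump can address.\newline

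In this letter we show that it can address all of them, in stable stationary states. Two ideas are borrowed. Partial sums of the populations are the natural variables for Lotka--Volterra systems with uniform antisymmetric couplings \cite{vanderkamp,christodoulidi}. Repeated folding is the classical way of generating the Gray code \cite{gray} in electronic converters \cite{smith}, and a similar doubling gives exponentially long paths in linear complementarity problems \cite{murty}. What is new, to our knowledge, is that downhill bosonic relaxation performs the folding by itself, together with the exact solution, the lifetime criterion and the stability proof.\newline

The device has a pumped state S$N$ with amplitude $\psi$ and population $x=n_N=|\psi|^2$, and lower states S$j$, $j=0,\dots,N-1$, numbered by increasing energy. We use the equations of Ref.~\cite{grosso}, written for general $N$ in the frame of the laser and with $\hbar=1$:
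\begin{align}
\dot\psi&=-(\kappa+i\Delta)\psi-iF,\qquad
\kappa=\frac12\Big[\gamma_N+\sum_{l<N}R_{Nl}(n_l+1)\Big],\qquad
\Delta=g\sum_{j=0}^{N}n_j-\delta,\nonumber\\
\dot n_j&=-\gamma_jn_j+(n_j+1)\sum_{k>j}R_{kj}n_k-n_j\sum_{l<j}R_{jl}(n_l+1).
\label{model}
\end{align}
Here $\gamma_j>0$ are the losses, $g\ge0$ is the interaction constant, $\delta$ is the laser detuning and $|F|^2$ is proportional to the pump power. We call the rates uniform if
\begin{equation}
R_{Nj}=R_p>0,\qquad R_{kj}=R>0\quad(j<k<N).
\label{uniform}
\end{equation}
This is assumed unless stated otherwise. The unequal rates used in Ref.~\cite{grosso} are treated in the Supplementary Information.\newline

The key step is to label the stationary states by the weighted population
\begin{equation}
s=X+\sum_{j<N}n_j,\qquad X=\rho x,\qquad \rho=R_p/R,
\end{equation}
and to compute the pump power afterwards. Put $K_j=\gamma_j/R+j+1$. For each $s>0$ there is exactly one set of stationary populations (Method). It is obtained from the ground state upward, starting with $z_0=s$:
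\begin{equation}
z_{j+1}=K_j-\sqrt{(z_j-K_j)^2+2(s+z_j)},\qquad
n_j=\frac{z_j-z_{j+1}}{2},\qquad X=\frac{s+z_N}{2}.
\label{exact}
\end{equation}
The pump that sustains it is $|F|^2=x(\kappa^2+\Delta^2)$. No term of Eq.~(\ref{model}) has been dropped.\newline

The working principle is easiest to see at large occupation, that is for $R\to0$ at fixed $\gamma_j$ and $Rs$. The last term under the root is then negligible, $RK_j\to\gamma_j$, and Eq.~(\ref{exact}) becomes a chain of tent maps,
\begin{equation}
z_{j+1}=K_j-|z_j-K_j|,\qquad n_j=\max(z_j-K_j,0).
\label{tent}
\end{equation}
A dark state passes its input to the next state unchanged. A lasing state reflects it. Once S$j$ lases, a further increase of $z_j$ therefore drives all the states above it backward through the patterns that they have already shown. Every additional state can double the table. Precisely, for $N\ge2$:

\medskip
\noindent{\it (i) Complete table.} At large occupation, all $2^N$ patterns occur on intervals of $s$ of positive length if and only if
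\begin{equation}
\gamma_{j-1}-\gamma_{N-1}>2\,(\gamma_j-\gamma_{N-1}),\qquad j=1,\dots,N-1.
\label{criterion}
\end{equation}
They then occur in the order of the reflected Gray code.
\medskip

Condition (\ref{criterion}) consists of strict inequalities and involves only differences of the losses. It asks for shorter lifetimes at lower energy, which is the natural trend in a mesa because the lower states are more photonic. If instead $N=3$ and $\gamma_2<\gamma_1<\gamma_0<2\gamma_1-\gamma_2$, the ground state reflects too early. Equation (\ref{tent}) then gives (S2,S1,S0) $=000$, $100$, $110$, $111$, $101$, $001$, which is the sequence observed in Ref.~\cite{grosso}. The missing patterns $010$ and $011$ open up when $\gamma_0$ is raised.\newline

Spontaneous scattering rounds each fold, and the errors are passed up the ladder. The table survives this. Choose a step $M>0$ and an offset $B\ge0$, and set
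\begin{equation}
K_j=B+2^{N-1-j}M,\qquad s_{\max}=B+2^NM.
\label{design}
\end{equation}
For $m=0,\dots,2^N-1$, let $m_i$ be the binary digits of $m$, with $m_0$ the least significant and $m_N=0$. The $m$th Gray word has S$j$ on when $m_{N-1-j}\ne m_{N-j}$, and off otherwise.

\medskip
\noindent{\it (ii) Finite occupation.} Let $M^2\ge128\,s_{\max}$. Throughout the window $m+\frac14\le(s-B)/M\le m+\frac34$, the exact stationary state displays the $m$th Gray word:
\begin{equation}
n_j\ge\frac{M}{8}\quad\mbox{(on)},\qquad
n_j\le\frac{8s_{\max}}{M}\le\frac{M}{16}\quad\mbox{(off)}.
\label{contrast}
\end{equation}

One population threshold thus serves for all colors and all words. For $B=0$ and $M=2^{N+7}Q$ with $Q>1$, the on and off values of $n_j+1$ differ by a factor of at least $Q$, and $s_{\max}=128\,Q\,4^N$. This growth with $N$ cannot be improved. With uniform rates and any losses that do not increase with energy, a full Gray sequence of contrast $Q$ requires $s\ge4^N(\ln Q)^2/8$ (Supplementary Information).\newline

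A stationary pattern is useful only if it is stable. This is not automatic, since the states feed on one another like predators and prey, and all of them shift the pumped resonance. We find that the lower states act on the pumped one as a strictly passive load, in the sense of circuit theory \cite{brune}. This leads to the third result.

\medskip
\noindent{\it (iii) Stability.} Let $\gamma_0\ge\dots\ge\gamma_{N-1}$ and $R_p\ge2R$. Then every stationary state with $\Delta\ge0$ is linearly stable, for all $N$, $g$ and $\gamma_N$. These states form a single branch, the upper branch, on which $|F|^2$ increases strictly with $s$.
\medskip

The ordering of the losses holds under both (\ref{criterion}) and (\ref{design}), and the rates used in Ref.~\cite{grosso} exceed the ratio $R_p/R=2$ by two orders of magnitude. For $\delta\le0$ every stationary state is on the upper branch. There is then exactly one stationary state at each power, and a sufficiently slow ramp runs through all $2^N$ words without hysteresis. For $0<\delta\le gM/8$ the device may be bistable at low power. By Eq.~(\ref{contrast}) all the words with $m\ge1$ still lie on the upper branch, and the all-off word is stable at weak pumping. Linearly stable states persist under small changes of the equations, by the implicit function theorem. For each $N$ the complete table therefore survives sufficiently small deviations from Eq.~(\ref{uniform}) and sufficiently weak phonon absorption.\newline

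\begin{table}[h]
\caption{{\bf Complete truth table for three lower states.} The populations are the values of the closed formula (\ref{exact}) for $(K_2,K_1,K_0)=(400,800,1600)$. They do not depend on $R_p$, $g$, $\delta$ or $\gamma_3$. The words $m=3$ and $m=4$ are those absent from Ref.~\cite{grosso}.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$&$s$&$n_2$&$n_1$&$n_0$&(S2,S1,S0)\\ \hline
0&200&1.0&0.3&0.1&000\\
1&600&196&2.9&0.6&100\\
2&1000&197&202&1.7&110\\
3&1400&4.1&589&6.8&010\\
4&1800&5.2&585&209&011\\
5&2200&198&201&604&111\\
6&2600&188&7.5&1003&101\\
7&3000&7.4&2.6&1402&001
\end{tabular}
\end{ruledtabular}
\label{table}
\end{table}

Table~\ref{table} gives an example with $N=3$, $B=0$ and $M=400$. The on and off populations differ by a factor of about 25, although $M$ is below the sufficient value in (ii). With $R=0.6\cdot10^{-4}$ meV, the value of $R_{21}$ and $R_{10}$ in Ref.~\cite{grosso}, the lifetimes of S2, S1 and S0 are about 28, 14 and 7 ps. With $g=0.01$ meV and $\delta=0.3$ meV, also from that work, all the rows with $m\ge1$ are on the upper branch. Outputs can be counted as in Ref.~\cite{grosso}, where the relaxation was measured to conserve circular polarization. Each word then comes in two polarizations, and there is one more output with the laser off. This gives $2^{N+1}+1$ outputs, the maximum for on/off readout in one circular polarization at a time. The same four confined states yield 17 outputs instead of 13, five states yield 33 and six yield 65.

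These statements concern the mean-field equations (\ref{model}), which neglect number fluctuations. The stability proved is local, and we make no claim about the switching time after an abrupt change of the pump.

\section*{Method}

\noindent{\bf Stationary state.} In this section all rates and energies are measured in units of $R$. For $0\le j\le N$ define
\begin{equation}
D_j=\sum_{l<j}(n_l+1),\qquad U_j=s-\sum_{l<j}n_l,\qquad z_j=s-2\sum_{l<j}n_l,
\end{equation}
so that $U_N=X$, $2U_j=s+z_j$ and $U_j-D_j=z_j-j$. We write $D=D_N$, so $2\kappa=\gamma_N+\rho D$. The equations for the lower states, and their partial sums, are
\begin{equation}
\dot n_j=(n_j+1)U_{j+1}-n_j(\gamma_j+D_j),\qquad
\dot D_j=D_jU_j-\sum_{l<j}\gamma_ln_l .
\label{ladder}
\end{equation}
Since $U_{j+1}=U_j-n_j$, the condition $\dot n_j=0$ reads
\begin{equation}
n_j^2-(z_j-K_j)\,n_j-U_j=0.
\label{quadratic}
\end{equation}
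If $U_j>0$ this equation has exactly one nonnegative root. The root lies in $(0,U_j)$, because $\dot n_j$ is positive at $n_j=0$ and negative at $n_j=U_j$. Hence $U_{j+1}>0$, and induction from $U_0=s$ gives Eq.~(\ref{exact}) with all populations positive. The condition $\dot\psi=0$ then fixes $|F|^2$ and the phase of $\psi$ relative to $F$.\newline

\noindent{\bf Counting the patterns.} We prove (i) by downward induction on $j$. Regard the pattern of S$j$, \dots, S$(N-1)$ given by Eq.~(\ref{tent}) as a function of a real input $z_j$. The top state alone shows both of its patterns and switches at $K_{N-1}$.

Now add S$(j-1)$. As $z_{j-1}$ increases up to $K_{j-1}$, this state is off and $z_j$ sweeps $(-\infty,K_{j-1})$ upward. As $z_{j-1}$ increases further, the state is on and $z_j$ sweeps the same interval downward. The longer ladder is therefore complete exactly when the shorter one shows all its patterns below $K_{j-1}$.

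Suppose that the shorter ladder is complete, shows each pattern once, and has its first and last switching points at $K_{N-1}$ and $2K_j-K_{N-1}$. This is true for $j=N-1$. The condition is then $K_{j-1}>2K_j-K_{N-1}$, which is Eq.~(\ref{criterion}). When it holds, the new list is the old list followed by its mirror image, which is the definition of the reflected Gray code. Its first and last switching points are $K_{N-1}$ and $2K_{j-1}-K_{N-1}$, and this closes the induction. All switching points are positive, so the restriction to $s>0$ removes no pattern.\newline

\noindent{\bf Spontaneous scattering.} To prove (ii), put $\sigma=(s-B)/M$ and let $\hat z_j$ be the orbit of the tent maps (\ref{tent}) with the constants (\ref{design}) and $\hat z_0=s$. With $i=N-1-j$, induction on $j$ gives
\begin{equation}
\hat z_j=B+M\,\mathrm{dist}(\sigma,2^{i+2}\mathbb{Z}).
\end{equation}
Thus $\hat z_j>K_j$ exactly when $\sigma$ modulo $2^{i+2}$ lies in $(2^i,3\cdot2^i)$, that is when $m_i\neq m_{i+1}$. Moreover $|\hat z_j-K_j|=Me_j$, where $e_j\ge1/4$ is the distance from $\sigma$ to the nearest odd multiple of $2^i$.

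These $N$ nearest points are distinct integers. Order them by their distance from $\sigma$. The first two contribute at most $4+4/3$ to $\sum_j1/e_j$. Among the first $q\ge3$ points, two have $i\ge q-2$ and so differ by at least $2^{q-2}$. The $q$th distance is therefore at least $2^{q-3}$. It follows that $\sum_j1/e_j\le16/3+2<8$ for every $N$.

Let $\epsilon_j=|z_j-\hat z_j|$. The function $y\mapsto\sqrt{y^2+4U_j}$ has Lipschitz constant one and exceeds $|y|$ by at most $2U_j/|y|$. Since $U_j\le s_{\max}$ and $\epsilon_0=0$,
\begin{equation}
\epsilon_{j+1}\le\epsilon_j+\frac{2s_{\max}}{Me_j},\qquad\mbox{hence}\qquad
\epsilon_j\le\frac{16s_{\max}}{M}\le\frac M8 .
\end{equation}
So $z_j-K_j$ has the sign of $\hat z_j-K_j$ and modulus at least $M/8$. By Eq.~(\ref{quadratic}), $n_j>z_j-K_j$ when this sign is positive, and $n_j<U_j/|z_j-K_j|$ when it is negative. This proves Eq.~(\ref{contrast}).\newline

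\noindent{\bf Passivity of the lower states.} Assume $\gamma_0\ge\dots\ge\gamma_{N-1}$. Consider perturbations of a stationary state, marked by a tilde, that are proportional to $e^{\lambda t}$ with $\re\lambda\ge0$. Put
\begin{equation}
\mu_j=\frac{U_{j+1}}{n_j}=\gamma_j+D_j-U_{j+1},\qquad h_j=\mu_j+n_j+1,\qquad c_j=\mu_j-n_j .
\end{equation}
Then $h_j>|c_j|$, $c_j=\gamma_j+D_j-U_j$ and $(n_j+1)\mu_j=\gamma_j+D_j$. We linearize the first of Eqs.~(\ref{ladder}), using $\tilde n_j=\tilde D_{j+1}-\tilde D_j$ and $\tilde U_j=\tilde s-\tilde D_j$. The result is $\tilde D_j=T_j(\lambda)\tilde s$, where $T_0=0$ and
\begin{equation}
(\lambda+h_j)T_{j+1}=(\lambda+c_j)T_j+n_j+1,\qquad
(\lambda+h_j)(1-T_{j+1})=(\lambda+c_j)(1-T_j)+n_j .
\label{recursion}
\end{equation}
The two forms are equivalent. The second of Eqs.~(\ref{ladder}) gives $\lambda T_j=D_j(1-T_j)+U_jT_j-\sum_{l<j}\gamma_l(T_{l+1}-T_l)$. After a summation by parts this becomes
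\begin{equation}
(\lambda+c_j)T_j=D_j-\sum_{l=1}^{j}(\gamma_{l-1}-\gamma_l)T_l\qquad(j<N),
\label{sumrule}
\end{equation}
and, for $j=N$,
\begin{equation}
\lambda T_N=D(1-T_N)+XT_N-\gamma_{N-1}T_N-\sum_{l=1}^{N-1}(\gamma_{l-1}-\gamma_l)T_l .
\label{sumruleN}
\end{equation}
Let $\Pi_j=\re T_j-|T_j|^2$. Multiply the first form of Eq.~(\ref{recursion}) by the complex conjugate of the second, take the real part, and use Eq.~(\ref{sumrule}):
\begin{align}
|\lambda+h_j|^2\,\Pi_{j+1}
&=|\lambda+c_j|^2\,\Pi_j+(n_j+1)(\re\lambda+\mu_j)-\re[(\lambda+c_j)T_j]\nonumber\\
&=|\lambda+c_j|^2\,\Pi_j+(n_j+1)\re\lambda+\gamma_j+\sum_{l=1}^{j}(\gamma_{l-1}-\gamma_l)\,\re T_l .
\end{align}
Since $\Pi_l\ge0$ implies $\re T_l\ge0$, induction gives $\Pi_j>0$ for all $j\ge1$. Each of these $T_j$ thus lies in the open disc with diameter $[0,1]$.

Write $T=T_N$, $W=1-T$, $\Pi=\Pi_N$ and $\tau=\re T$, so that $\tilde D=T\tilde s$ and $\tilde X=W\tilde s$. We have obtained
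\begin{equation}
\Pi=\re(T\overline W)>0,\qquad |W|<1,\qquad \re(\lambda T)\le D(1-\tau)+X\tau,\qquad |\lambda T|\le D .
\label{passive}
\end{equation}
The third bound follows from Eq.~(\ref{sumruleN}). The fourth follows from Eq.~(\ref{recursion}), which gives $|\lambda T_{j+1}|\le|\lambda T_j|+n_j+1$.

Differentiating the stationary equations with respect to $s$ gives Eq.~(\ref{recursion}) at $\lambda=0$. Hence $dD/ds=T(0)$ and $dX/ds=W(0)$ both lie in $(0,1)$. So $x$ and $\kappa$ increase strictly with $s$, and $\Delta$ does not decrease. The states with $\Delta\ge0$ therefore form one branch, on which $|F|^2=x(\kappa^2+\Delta^2)$ increases strictly and without bound.\newline

\noindent{\bf Stability of the upper branch.} Write the perturbed amplitude as $\psi(1+p+i\phi)$ with $p$ and $\phi$ real. To first order $\tilde X=2Xp$ and
\begin{equation}
\dot p=-\kappa p+\Delta\phi-\tfrac12\rho\tilde D,\qquad
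\dot\phi=-\kappa\phi-\Delta p-g\,(2xp+\tilde D).
\label{pumped}
\end{equation}
An eigenvector with $\re\lambda\ge0$ has $\tilde s\ne0$, since otherwise all the $\tilde D_j$, then $p$, and then $\phi$ would vanish. Eliminating $\phi$ shows that its eigenvalue is a zero of
\begin{equation}
\chi(\lambda)=W\big[(\lambda+\kappa)^2+\Delta^2+\beta\big]+\rho\,T\big[X(\lambda+\kappa)+\beta\big],\qquad\beta=2gx\Delta\ge0 .
\end{equation}
Let the coefficient $g$ in Eq.~(\ref{pumped}) increase from zero to its actual value, with all other coefficients fixed. At the start $\beta=0$, and
\[
\frac{\chi}{W(\lambda+\kappa)}=\lambda+\kappa+\frac{\Delta^2}{\lambda+\kappa}+\rho X\frac TW
\]
has a positive real part for $\re\lambda\ge0$. All the eigenvalues are then in the open left half-plane. They move continuously, so it suffices to show that $\chi(i\omega)\ne0$ for all real $\omega$ and all $\beta\ge0$.

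Clearly $\chi(0)>0$. Suppose that $\chi(i\omega)=0$ with $\omega\ne0$, and put $v=\re(i\omega T)=-\omega\,\im T$. Then $T\overline W=\Pi-iv/\omega$. The imaginary and real parts of $\overline W\chi=0$ are
\begin{align}
\rho(X\kappa+\beta)\,v&=\omega^2\big(2\kappa|W|^2+\rho X\Pi\big),\nonumber\\
|W|^2(\omega^2-\kappa^2-\Delta^2-\beta)&=\rho\big[(X\kappa+\beta)\Pi+Xv\big].\nonumber
\end{align}
By Eq.~(\ref{passive}) they imply
\begin{equation}
v>0,\qquad\omega^2\ge\kappa^2+\Delta^2+\beta+\rho Xv .
\label{freq}
\end{equation}
Put $\eta=2\kappa/\rho=D+\gamma_N/\rho$. Since $\rho\ge2$, we have $v\le D\le\eta\le\kappa$. The equation $\omega\,\im\chi=0$ reads
\[
\rho\,\omega^2[\eta(1-\tau)+X\tau]-\rho vX\kappa+v(\kappa^2+\Delta^2-\omega^2)-(\rho-1)v\beta=0 .
\]
Insert the upper bound on $\beta$ from Eq.~(\ref{freq}), divide by $\rho$ and drop the nonnegative term $v\Delta^2$. This yields
\begin{equation}
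E\equiv\omega^2[\eta(1-\tau)+X\tau-v]+v\kappa(\kappa-X)+(\rho-1)Xv^2\le0 .
\label{E}
\end{equation}
If $X\le\kappa$, the first term of $E$ is nonnegative by Eq.~(\ref{passive}), the second is nonnegative and the third is positive. Hence $E>0$.

If $X>\kappa$, write the square bracket as $(\eta-v)+(X-\eta)\tau$, a sum of two nonnegative terms. Use $\omega^2\ge\kappa^2+\rho Xv$ for the first and $\omega^2\tau\ge\omega^2|T|^2\ge v^2$ for the second. Then
\[
E\ge(\kappa^2+\rho Xv)(\eta-v)+(X-\eta)v^2+v\kappa(\kappa-X)+(\rho-1)Xv^2
=\eta(\kappa^2-v^2)+\kappa Xv>0 .
\]
Both cases contradict Eq.~(\ref{E}), and (iii) is proved.

Finally, the Jacobian of the empty trap has the eigenvalues $-\kappa\pm i\delta$ and $-(\gamma_j+j)$. By continuity, the stationary states with small $s$ are stable for either sign of $\delta$.

\clearpage
\section{Supplementary Information}

\subsection{Minimum population for a complete table}

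We keep uniform rates, units with $R=1$, and any losses with $\gamma_0\ge\dots\ge\gamma_{N-1}>0$. At $\lambda=0$, Eq.~(\ref{recursion}) gives
\[
\frac{dn_j}{ds}=T_{j+1}-T_j=\frac{n_j+1-(2n_j+1)T_j}{h_j},\qquad 0\le T_j<1 .
\]
The numerator has modulus at most $n_j+1$. For the denominator,
\[
h_j^2-c_j^2=(2n_j+1)(2\mu_j+1)=2(s+j+\gamma_j)+1>2s .
\]
Hence $|d\ln(n_j+1)/ds|\le1/\sqrt{2s}$, and the total variation of $\ln(n_j+1)$ between $0$ and $s$ is at most $\sqrt{2s}$. In a full Gray sequence S$(N-1)$ switches $2^{N-1}$ times. If each switch changes $n_{N-1}+1$ by a factor of at least $Q>1$, then $\sqrt{2s}\ge2^{N-1}\ln Q$. The last word therefore has $s\ge4^N(\ln Q)^2/8$. At fixed contrast, the design (\ref{design}) attains this bound up to a factor independent of $N$.

\subsection{Unequal relaxation rates}

For $N=3$ the complete table also exists far from Eq.~(\ref{uniform}). We show this at large occupation, where $n_j+1$ is replaced by $n_j$. This subsection concerns the stationary states only, since result (iii) does not apply to it. Put $r_j=R_{3j}$ and $x_j=\gamma_j/r_j$. The net gains of the lower states are
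\begin{align}
\Gamma_2&=r_2(x-x_2)-R_{21}n_1-R_{20}n_0,\nonumber\\
\Gamma_1&=r_1(x-x_1)+R_{21}n_2-R_{10}n_0,\nonumber\\
\Gamma_0&=r_0(x-x_0)+R_{20}n_2+R_{10}n_1.\nonumber
\end{align}
The selection criterion \cite{vorberg2018} requires $\Gamma_j=0$ when $n_j>0$ and $\Gamma_j\le0$ when $n_j=0$. Suppose that $a=x_1-x_2$ and $b=x_0-x_1$ are positive and that
\begin{equation}
r_2R_{10}\,a<r_0R_{21}\,b,\qquad r_1R_{20}\,b<r_2R_{10}\,(a+b).
\label{unequal}
\end{equation}
These two inequalities imply
\begin{equation}
r_1R_{20}\,a<r_0R_{21}(a+b),\qquad r_1R_{20}<r_2R_{10}+r_0R_{21}.
\label{implied}
\end{equation}
Follow the broken line in the space $(x;n_2,n_1,n_0)$ that starts at the origin and has the segments listed below. The gains are affine, so the criterion need only be checked at the ends of each segment.
\begin{itemize}
\item[000:] Go to $(x_2;0,0,0)$, where $\Gamma_2=0$ and $\Gamma_1,\Gamma_0<0$.
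\item[100:] Go to $(x_2;r_1a/R_{21},0,0)$, where $\Gamma_2=\Gamma_1=0$. Here $\Gamma_0<0$ by the first of (\ref{implied}).
\item[110:] Go to $(x_1;0,r_2a/R_{21},0)$, where $\Gamma_2=\Gamma_1=0$. Here $\Gamma_0<0$ by the first of (\ref{unequal}).
\item[010:] Go to $(x_1;0,r_0b/R_{10},0)$, where $\Gamma_1=\Gamma_0=0$. Here $\Gamma_2<0$ by the same inequality.
\item[011:] Move toward $(x_0;0,0,r_1b/R_{10})$, which keeps $\Gamma_1=\Gamma_0=0$. At that point $\Gamma_2>0$ by the second of (\ref{unequal}), so stop earlier, where $\Gamma_2=0$.
\item[111:] Move along $(0;R_{10},-R_{20},R_{21})$, which leaves all three gains at zero, until $n_1=0$.
\item[101:] Go to $(x_0;0,0,r_2(a+b)/R_{20})$, where $\Gamma_2=\Gamma_0=0$. Here $\Gamma_1<0$ by the second of (\ref{unequal}).
\item[001:] Increase $n_0$ alone.
\end{itemize}
On every segment, one of $x$ and $\sum_jr_jn_j$ increases and the other is constant. For the word 111 this is the second of (\ref{implied}). The absorbed flux $x(\gamma_3+\sum_jr_jn_j)$ thus increases strictly, and all eight words occur in Gray order.

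The rates used in Ref.~\cite{grosso} are $r_1=r_2/1.4$, $r_0=r_2/1.7$ and $R_{20}=2R_{21}=2R_{10}$. For them Eq.~(\ref{unequal}) becomes $1.7<b/a<7/3$. If $\gamma_1=\gamma_2$, this holds for $1.23\le\gamma_0/\gamma_2\le1.37$. At large occupation, those ratios of the phonon rates therefore already give the complete table once the lifetime of the ground state is placed in this range.

\end{document}
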